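\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Primes in thin numerical semigroups]{On primes in thin numerical semigroups and in sets with many almost periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the prime number theorem, with a power saving, for every subset of $[1,N]$ that has $N^{3/4+\eps}$ almost periods. This is the exponent that the Hardy--Littlewood bound for exponential sums gives on the generalized Riemann hypothesis; we use instead the recent zero-free half-plane $\Re s>7/8$. Consequently, if a numerical semigroup is generated by any number of integers up to $X$ and has $X^{3/4+\eps}$ elements up to $X$, then it contains the expected number of primes from $X^{1+\eps}$ onwards. The same exponent holds for generalized arithmetic progressions of every rank.
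\end{abstract}
\maketitle

\section{Introduction}
Let $1<a_1<\dots<a_k$ be integers with greatest common divisor $1$, let $S$ be the set of their nonnegative integer combinations, and let the Frobenius number $g_S$ be the largest integer outside $S$. Write $S(N)$ and $\pi_S(N)$ for the number of elements and of primes in $S\cap[1,N]$. For $k=2$, Sylvester showed that half of the integers in $[0,g_S]$ lie in $S$, and Ram\'{\i}rez Alfons\'{\i}n and Ska{\l}ba \cite{RS} conjectured that $\pi_S(g_S)\sim\pi(g_S)/2$ as $a_1\to\infty$. Ding \cite{Ding} proved this for almost all pairs, and Ding, Zhai and Zhao \cite{DZZ} proved it in full. Explicit bounds and variants followed in \cite{CZ,DDW,DKL}.

These results count primes where $S$ already has positive density. Ram\'{\i}rez Alfons\'{\i}n and Ska{\l}ba compared their problem with Linnik's, and the analogue of Linnik's question is how early the primes appear in $S$. One then has to work in a set whose density is a negative power of $N$. Our first result does this for all numerical semigroups, with no dependence on the number of generators.

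\begin{theorem}\label{thm1}
For every $\eps>0$ there is $\delta>0$ with the following property. If $a_k\le X$ and $S(X)\ge X^{3/4+\eps}$, then for all $N\ge X^{1+\eps}$,
$$\sum_{n\in S,\ n\le N}\Lambda(n)=S(N)\big(1+O_\eps(N^{-\delta})\big).$$
In particular $\pi_S(N)\sim S(N)/\log N$ as $N\to\infty$, uniformly in $S$.
\end{theorem}

The only feature of $S\cap[1,N]$ that matters is that many translations barely change it.

\begin{theorem}\label{thm2}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $A\subseteq[1,N]$ and $B$ be sets of integers such that $|B|\ge N^{3/4+\eps}$ and
$$|(A+b)\setminus A|\le N^{-\eps}|A|\qquad(b\in B).$$
Let $q_0$ be the greatest common divisor of $B$. Then
$$\sum_{n\in A}\Lambda(n)=\frac{q_0}{\varphi(q_0)}\#\{n\in A:(n,q_0)=1\}+O_\eps(N^{-\delta}|A|).$$
\end{theorem}

Theorem \ref{thm2} comes from a weighted statement. Fix a smooth function $w$ supported in $[1/2,2]$, let $c_q(n)$ be the Ramanujan sum, and put
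$$\Lambda_N^\sharp(n)=\sum_{q\le N^{1/4}}\frac{\mu(q)}{\varphi(q)}c_q(n),\qquad \widehat f(\alpha)=\sum_nf(n)e(-\alpha n),\qquad e(t)=e^{2\pi it}.$$

\begin{theorem}\label{thm3}
Let $0<\eps\le1/100$ and let $f:\Z\to\mathbb C$ satisfy $\sum|f(n)|\le1$. Suppose that $|\widehat f|\le N^{-10}$ outside a closed set $\Omega\subseteq\R/\Z$, and that $\Omega+\Omega+[-2/N,2/N]$ has measure at most $N^{-3/4-\eps}$. Then
$$\sum_n\big(\Lambda(n)-\Lambda_N^\sharp(n)\big)w(n/N)f(n)\ll_{\eps,w}N^{-\eps/3}.$$
\end{theorem}

All our results rely on the following theorem, which is at present available as a preprint \cite[Theorem 1.1]{QRH}:
\begin{equation}\label{qrh}
\text{no Dirichlet $L$-function has a zero with }\Re s>7/8.
\end{equation}
It is used once, in Lemma \ref{lem4}. On the generalized Riemann hypothesis, the exponential sum of $\Lambda-\Lambda^\sharp_N$ is $O(N^{3/4+o(1)})$ at every frequency, and Theorem \ref{thm3} is immediate. The available pointwise bounds are weaker. On the major arcs \eqref{qrh} gives at best $N^{7/8}$. On the minor arcs Vinogradov's exponent is $4/5$, recently lowered to $19/24$ by Maynard, Pandey and Radziwi{\l\l} \cite{MPR}. We reach $3/4$ on both kinds of arcs by averaging over the frequencies in $\Omega$.

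We give three applications. The first places primes a power below the Frobenius number, unless a generator is itself about that large.

\begin{corollary}\label{cor1}
For fixed $k$ and $\eps>0$, we have $\pi_S(N)\sim S(N)/\log N$ as $N\to\infty$ in the range
$$N\ge\big(a_k+g_S^{(4k-4)/(4k-3)}\big)^{1+\eps}.$$
The least prime in $S$ is at most a constant depending on $k,\eps$ times the right side.
\end{corollary}

\begin{corollary}\label{cor2}
Fix $k$ and $\eps>0$. Let $A=\{b_0+b_1x_1+\dots+b_kx_k:0\le x_i<H_i\}\subseteq[1,N]$ be a proper progression with all $H_i\ge N^\eps$ and $|A|\ge N^{3/4+\eps}$. If $b_0$ is coprime to $q_0=(b_1,\dots,b_k)$, then
$$\sum_{n\in A}\Lambda(n)\sim\frac{q_0}{\varphi(q_0)}|A|.$$
\end{corollary}

\begin{corollary}\label{cor3}
Let $1,\alpha_1,\dots,\alpha_d$ be real algebraic numbers, linearly independent over $\mathbb Q$, and let $0<\theta<1/(4d)$. Uniformly in $\beta_1,\dots,\beta_d\in\R$,
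$$\#\{p\le N:\|\alpha_ip+\beta_i\|\le N^{-\theta}\ (1\le i\le d)\}\sim\frac{2^dN^{1-d\theta}}{\log N}.$$
\end{corollary}

No Diophantine condition is imposed in Corollary \ref{cor2}. For $d=1$, the range in Corollary \ref{cor3} is that of Vaughan \cite{Va77}; for earlier work in higher dimensions see \cite{BF,Ha}. If one only asks for the existence of primes when $d=1$, sieve methods reach larger exponents \cite{Jia,Ma}, and we do not improve on those. We do not expect $3/4$ to be optimal.

\section{Outline of the proof: the Hardy--Littlewood method on average}
Sections 2--4 concern Theorem \ref{thm3}. Let $N$ be large and put
$$L=N^{1/4},\qquad L_0=N^{1/4-\eps}.$$
Let $\eta>0$ be small in terms of $\eps$. We write $U\lesssim V$ for $U\ll N^{C\eta}V$, where $C$ is absolute and the implied constant may depend on $\eps,\eta,w$. Divisor functions and logarithms are thus $\lesssim1$. A subset of $\R/\Z$ is \emph{separated} if its points are at least $1/N$ apart. We have to estimate $\int_0^1(F-F^\sharp)\widehat f\,d\alpha$, where
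$$F(\alpha)=\sum_n\Lambda(n)w(n/N)e(\alpha n),\qquad F^\sharp(\alpha)=\sum_n\Lambda_N^\sharp(n)w(n/N)e(\alpha n).$$

Let $\phi$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\phi_1(\beta)=\phi(N\beta)$ and $\phi_T(\beta)=\phi(N\beta/T)-\phi(2N\beta/T)$ for $T=2,4,8,\dots$. The major arcs are described by the weights $\phi_T(\alpha-a/q)$ with $(a,q)=1$ and $qT\le N^{1/2-\eps}$. Arcs around different fractions are disjoint. The minor arcs $\mathfrak m$ are the support of $1$ minus the sum of these weights. Set
$$I(q,T)=\sum_{\substack{a\bmod q\\(a,q)=1}}\int\big((F-F^\sharp)\widehat f\,\big)\Big(\frac aq+\beta\Big)\phi_T(\beta)\,d\beta.$$
Let $\Xi(q,T)$ be the set of points $\xi=a/q+j/N$, with $(a,q)=1$ and $j\in\Z$, for which $[\xi,\xi+1/N)$ meets $\Omega\cap(a/q+\operatorname{supp}\phi_T)$.

Discard the pairs $(q,T)$ with $|I(q,T)|\le1/N$. Sort the others into $O(\log^4N)$ \emph{classes}, so that within a class $T$ is fixed and
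$$Q/2<q\le Q,\qquad J\le|\Xi(q,T)|<2J,\qquad I\le|I(q,T)|<2I.$$
Let $Z$ be the number of moduli in the class and put $E=QT$. Then
\begin{equation}\label{basic}
E\le L^2,\qquad ZJ\le L_0.
\end{equation}
Call the class \emph{sparse} if $E>L$ and $ZJ^2\le EN^{-\eps}$, and \emph{dense} otherwise.

Section 3 treats the minor arcs and the sparse classes by a mean value estimate for $F$ over an arbitrary set of frequencies. Section 4 treats the dense classes. There we show that one modulus contributes $\lesssim(J/L)^{1/2}$. Since $\Omega+\Omega$ is small, adding frequencies from two moduli gives $Z^2J\lesssim L_0$, apart from one configuration which is handled separately. Section 5 deduces the theorems and corollaries.

\section{Estimates of the minor arcs and the sparse classes}
\begin{proposition}\label{prop1}
We have $\int_{\mathfrak m}|(F-F^\sharp)\widehat f|\,d\alpha\lesssim N^{-\eps/2}$. Every sparse class satisfies $ZI\lesssim N^{-\eps/2}$.
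\end{proposition}

Define the heights
$$H(\xi)=\min_{m\ge1}\big(m+N\|m\xi\|\big),\qquad H(\xi,\xi')=\min_{m\ge1}\big(m+N\|m\xi\|+N\|m\xi'\|\big).$$
In the next two lemmas $\Xi$ is a separated set with $|\Xi|\ll L_0$ and $H(\xi)\gg L$ for all $\xi\in\Xi$.

\begin{lemma}\label{lem1}
For $1\le R\le N^{1/10}$, the number of solutions of $\|k_1\xi_1-k_2\xi_2\|\lesssim R/N$ with $\xi_i\in\Xi$ and $k_i\asymp R$ is $\lesssim R|\Xi|^{3/2}$.
\end{lemma}
\begin{proof}
Divide $\R/\Z$ into cells of length $\asymp R/N$. Let $\nu(\mathfrak c)$ count the pairs $(\xi,k)$ with $k\asymp R$ and $k\xi\in\mathfrak c$. The number of solutions is $\lesssim\sum\nu(\mathfrak c)^2$. Retain only the cells with $Y\le\nu(\mathfrak c)<2Y$, and suppose that they receive $W$ pairs in all. There are at most $W/Y$ such cells, and it suffices to prove $WY\lesssim R|\Xi|^{3/2}$.

Let $\Sigma$ be the sum of $(k,k')^{-2}$ over the triples $(\xi,k,k')$ for which $k\xi$ and $k'\xi$ lie in retained cells. Suppose that $(\xi,k,k')$ and $(\zeta,l,l')$ give the same ordered pair of cells. Then $\|(kl'-k'l)\xi\|\ll R^2/N$. As $R^2=o(H(\xi))$, this forces $k/k'=l/l'$. If also $(k,k')=(l,l')=h$, then $k=l$ and $k'=l'$, and $\xi-\zeta$ is within $O(1/N)$ of a multiple of $1/h$. So each pair of cells arises from $O(h)$ triples with a given $h$, and
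$$\Sigma\lesssim(W/Y)^2.$$

On the other hand, let $d(\xi)$ be the number of retained $k$ belonging to $\xi$. The sum of $(k,k')$ over the $d(\xi)^2$ pairs is $\lesssim d(\xi)R$. By convexity the sum of $(k,k')^{-2}$ is $\gtrsim d(\xi)^4/R^2$. Since $\sum d(\xi)=W$, we obtain $\Sigma\gtrsim W^4/(R^2|\Xi|^3)$. Comparing the two bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem2}
We have
$$\sum_{\xi\in\Xi}|F(\xi)|\lesssim N\Big(N^{-2\eps}+\sum_{\xi,\xi'\in\Xi}\frac1{H(\xi,\xi')}\Big)^{1/2}.$$
\end{lemma}
\begin{proof}
Apply Heath-Brown's identity \cite{HB} of order $5$ and split the variables dyadically. The variables carrying the M\"obius function are $\ll N^{1/5}$.

Suppose first that some variable exceeds $L$. Its coefficient is $1$ or $\log$. By Dirichlet's theorem and $H(\xi)\gg L$, there is a reduced fraction with $|\xi-a/q|\le q^{-2}$ and $L\ll q\ll N^{3/4}$. By partial summation and \cite[Lemma 2.2]{Va}, this piece of $F(\xi)$ is
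$$\lesssim\sum_{m\ll N^{3/4}}\min(N/m,\|m\xi\|^{-1})\lesssim N^{3/4},$$
which is acceptable.

Otherwise some subproduct of the variables has size between $N^{2/5}$ and $N^{3/5}$. Indeed, if two variables exceed $N^{1/5}$ we take their product, and if not we multiply the variables in decreasing order until we pass $N^{2/5}$. After removing $w$ by Mellin inversion, we have a sum $\sum a_mb_ke(\xi mk)$ with coefficients $\lesssim1$, where $m\asymp M$, $k\asymp K$, $MK=N$ and $N^{2/5}\ll K\ll N^{1/2}$. Apply Cauchy's inequality in $m$, insert a smooth majorant, and use Poisson summation. The square of the sum of absolute values over $\Xi$ is then $\lesssim M^2\mathcal N$, where $\mathcal N$ counts the solutions of
$$\|k_1\xi_1-k_2\xi_2\|\le N^\eta/M,\qquad \xi_i\in\Xi,\quad k_i\asymp K.$$

Fix $\xi_1,\xi_2$. The solutions are points of the unimodular lattice
$$\{(k_1,k_2,k_1\xi_1-k_2\xi_2-j):k_1,k_2,j\in\Z\}$$
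in a symmetric box with sides $\asymp K,K,N^\eta/M$. Let $\lambda_1\le\lambda_2\le\lambda_3$ be the successive minima. Minkowski's second theorem gives $(\lambda_1\lambda_2\lambda_3)^{-1}\lesssim K^2/M$. The dual lattice consists of the vectors $(j_1-m\xi_1,j_2+m\xi_2,m)$, so by transference $\lambda_3\ll K^{-1}+M/H(\xi_1,\xi_2)$. If $\lambda_2\le1$, the number of points is therefore
$$\ll\frac{1+\lambda_3}{\lambda_1\lambda_2\lambda_3}\lesssim\frac{K^2}M+\frac{K^2}{H(\xi_1,\xi_2)}.$$

If $\lambda_2>1$ and there are solutions, they are $O(K/R)$ multiples of one vector, which satisfies $k_i\asymp R$ and $\|k_1\xi_1-k_2\xi_2\|\lesssim R/N$ for some dyadic $R$. By Lemma \ref{lem1}, the pairs $\xi_1,\xi_2$ with $R\le N^{1/10}$ contribute $\lesssim K|\Xi|^{3/2}\ll K^2N^{-1/40}$. The others contribute $\ll K|\Xi|^2N^{-1/10}\ll K^2N^{-2\eps}$. Since also $|\Xi|^2/M\ll N^{-2\eps}$, the lemma follows.
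\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
On $\mathfrak m$ we have $H(\xi)\gg N^{1/2-\eps}$. Next let $\xi=a/q+\beta$ lie on a major arc, with $\beta\in\operatorname{supp}\phi_T$, and suppose that $m+N\|m\xi\|<\sqrt N/2$. The nearest fraction with denominator $m$ differs from $a/q$ by less than $1/(mq)$. Hence $q\mid m$ and $\|m\xi\|=m|\beta|$. For points with moduli $q,q'$ and the same $T$, this gives
$$H(\xi)\gg qT,\qquad H(\xi,\xi')\gg\min\big(\sqrt N,[q,q']T\big).$$

Thus $H\gg L$ in both situations of the proposition. There $F^\sharp\lesssim N/H\ll N^{3/4}$, so $F^\sharp$ contributes $\lesssim N^{-\eps}$. The part outside $\Omega$ is negligible. The integral of $|F|$ over the relevant part of $\Omega$ is $\ll N^{-1}\sum_{\xi\in\Xi}|F(\xi)|$ for some separated subset $\Xi$ of that part, and $|\Xi|\ll L_0$. On the minor arcs,
$$\sum H(\xi,\xi')^{-1}\ll L_0^2N^{-1/2+\eps}=N^{-\eps}.$$
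For a sparse class each modulus supplies $O(J)$ points, and
$$\sum H(\xi,\xi')^{-1}\ll N^{-2\eps}+\frac{J^2}{Q^2T}\sum_{q}\sum_{q'\le Q}(q,q')\lesssim N^{-2\eps}+\frac{ZJ^2}E\ll N^{-\eps}.$$
Lemma \ref{lem2} now gives both assertions.
\end{proof}

\section{Calculations of the dense major arcs}
\begin{proposition}\label{prop2}
Every dense class satisfies $ZI\lesssim N^{-\eps/2}$.
\end{proposition}

In Lemmas \ref{lem3} and \ref{lem4} we fix one pair $(q,T)$ of the class. Let $w_1$ be smooth, supported in $[1/4,4]$ and equal to $1$ on $[1/2,2]$. For $\chi$ modulo $q$, with Gauss sum $\tau(\chi)$, put
\begin{align*}
f_a(x)&=Nw_1(x)\int\widehat f\Big(\frac aq+\beta\Big)\phi_T(\beta)e(N\beta x)\,d\beta,\\
C(\chi,t)&=\frac{\tau(\overline\chi)}{\varphi(q)}\sum_{a\bmod q}\chi(a)\int_0^\infty f_a(x)x^{it}\frac{dx}x.
\end{align*}
Expand $e(an/q)$ in characters and apply the explicit formula. On the support of $\phi_T$, the pole of the principal $L$-function reproduces $F^\sharp$ up to a negligible error when $q\le L$. When $q>L$, the polar term is $\lesssim N^{3/4}$ and $F^\sharp$ is negligible. So, with an error $\lesssim N^{3/4}$, the value of $F-F^\sharp$ at $a/q+\beta$ is
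$$-\frac1{\varphi(q)}\sum_\chi\tau(\overline\chi)\chi(a)\sum_{\rho}N^\rho\int_0^\infty w(x)e(N\beta x)x^\rho\frac{dx}x.$$
Here $\rho$ runs over the zeros of $L(s,\chi)$ with $0<\Re\rho<1$ and $|\Im\rho|\le TN^\eta$; the other zeros are negligible by partial integration. Mellin inversion of $w(x)x^\rho$ now gives
\begin{equation}\label{explicit}
I\lesssim\frac JL+\sum_\chi\sum_\rho N^{\Re\rho-1}\int_{|v|\le N^\eta}|C(\chi,\Im\rho+v)|\,dv.
\end{equation}

Pairs $(\chi_i,t_i)$ are \emph{well spaced} if $|t_i-t_j|\ge1$ whenever $i\ne j$ and $\chi_i=\chi_j$. A \emph{polynomial of length $K$} is a sum $D(\chi,t)=\sum_{k\asymp K}b_k\chi(k)k^{-it}$ with $b_k\lesssim1$, where $K\le N$.

\begin{lemma}\label{lem3}
\emph{(a)} Let $q=hq_1$ with $(h,q_1)=1$, and let $J_1$ be the number of residues $a$ modulo $q_1$ occurring in $\Xi(q,T)$. Then $C(\chi,t)\lesssim J_1q_1^{-1/2}$. In particular $C(\chi,t)\lesssim1$.

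\emph{(b)} We have $C(\chi,t)\lesssim JE^{-1/2}$.

\emph{(c)} For a polynomial of length $K$ and well spaced pairs,
$$\sum_i|C(\chi_i,t_i)D(\chi_i,t_i)|^2\lesssim\frac{J^2K^2}E+J^{3/2}K.$$
\end{lemma}
\begin{proof}
(a) The Fourier transform of $\phi_T$ has bounded $L^1$ norm. Hence
$$\int_0^\infty f_a(x)x^{it}\frac{dx}x=\sum_nf(n)e(-an/q)\kappa(n),$$
where $\kappa(n)\ll1$ does not depend on $a$. Residues modulo $q_1$ that do not occur in $\Xi(q,T)$ contribute negligibly. Fix one of the other $J_1$ residues, factor $\chi=\chi_h\chi_{q_1}$, and sum over $a$ modulo $h$. We have $|\tau(\overline\chi_{q_1})|\le q_1^{1/2}$ and
$$\Big|\tau(\overline\chi_h)\sum_{a\bmod h}\chi_h(a)e(am/h)\Big|\le h\qquad(m\in\Z).$$
Indeed, if $\chi_h$ has conductor $r$, the left side vanishes unless $(r,h/r)=1$, and then it is at most $\sqrt r\cdot\sqrt r\,(h/r)$. As $\sum|f(n)|\le1$, this proves (a).

(b) For $\beta\in\operatorname{supp}\phi_T$, the first and second derivative tests give
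$$\int_0^\infty w_1(x)e(N\beta x)x^{it}\frac{dx}x\ll T^{-1/2}.$$
Now use $|\widehat f|\le1$ on the $O(J)$ intervals of length $1/N$, together with $|\tau(\overline\chi)|\le\sqrt q$.

(c) A change of variable gives
$$C(\chi,t)D(\chi,t)=\frac{\tau(\overline\chi)}{\varphi(q)}\int_0^\infty\sum_{a,k}\chi(ak)b_kf_a(kx)\,x^{it}\frac{dx}x,$$
where $\log x$ is confined to an interval of bounded length. By Bessel's inequality for spaced frequencies and the orthogonality of characters, the sum in (c) is
$$\lesssim\sum_{\substack{c\bmod q\\(c,q)=1}}\int_0^\infty\Big|\sum_{ak\equiv c\ (\mathrm{mod}\ q)}b_kf_a(kx)\Big|^2\frac{dx}x.$$
Open the square and integrate over $x$. The result is $\lesssim$ the number of solutions of
\begin{equation}\label{energy}
ak\equiv a'k'\pmod q,\qquad|jk-j'k'|\lesssim K,
\end{equation}
with $a/q+j/N$ and $a'/q+j'/N$ in $\Xi(q,T)$, and with $k,k'\asymp K$ coprime to $q$.

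Fix the two points of $\Xi(q,T)$. Then $(k,k')$ lies in a lattice of index $q$, and in a symmetric convex region of area $\lesssim K^2/T$, because $|j|\asymp T$ unless $T\ll1$. If the lattice points in this region span the plane, there are $\lesssim K^2/E$ of them. Otherwise the solutions are $O(K/R)$ multiples of one vector $(l,l')$, where $l,l'\asymp R$ are coprime to $q$ and satisfy \eqref{energy} with $R$ in place of $K$. Given $l,l',a,j$, there are $\lesssim1$ choices of $(a',j')$. For each dyadic $R$ this case thus contributes
$$\lesssim\frac KR\min(J^2,JR^2)\le KJ^{3/2}.\qedhere$$
\end{proof}

We use three classical facts. First, if a polynomial of length $K$ is $\gtrsim K^\sigma$ in absolute value at $R$ well spaced pairs with $|t_i|\lesssim T$, then the mean value theorem and Huxley's large values theorem \cite[Theorems 9.16 and 9.18]{IK} give
\begin{equation}\label{LV}
R\lesssim K^{2-2\sigma}+E\min(K^{1-2\sigma},K^{4-6\sigma}).
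\end{equation}
Second, by \cite{Hu}, the number of zeros in \eqref{explicit} with $\Re\rho\ge\sigma\ge1/2$ is
\begin{equation}\label{density}
\lesssim\min\big(E,E^{12(1-\sigma)/5}\big).
\end{equation}

Third, we use the zero detection method of \cite[Chapter 12]{Mo}, with a mollifier of length $N^\eta$ and smoothing parameter $Y=E^{1/2}/\log^3N$. For all but $\lesssim E^{2-2\sigma}$ of the zeros with $\Re\rho\ge\sigma$, it provides $P$ and $t$ such that
\begin{equation}\label{detect}
\Big|\sum_{P<n\le2P}c_n\chi(n)n^{-it}\Big|\gg\frac{P^\sigma}{\log N},\qquad N^\eta\ll P\le E^{1/2},\qquad|t-\Im\rho|\le N^\eta.
\end{equation}
Here $c_n=\sum_{d\mid n,\,d\le N^\eta}\mu(d)$, and $P$ takes $O(\log N)$ values. The shift from $\Im\rho$ to $t$ removes the smooth weight and the factor $n^{-\Re\rho}$. The exceptional zeros number $\lesssim EY^{2-4\sigma}$ by the fourth moment of the $L$-functions. If $E\le N^{4\eta}$ or $\sigma\le1/2+1/\log N$, all zeros count as exceptional.

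\begin{lemma}\label{lem4}
We have $I\lesssim(J/L)^{1/2}$. In the notation of Lemma \ref{lem3}(a), we also have
$$I\lesssim J/L+\max(1,E^{2/3}/L)\,J_1q_1^{-1/2}.$$
\end{lemma}
\begin{proof}
By \eqref{density} and $E\le L^2$,
$$\sum_\chi\sum_\rho N^{\Re\rho-1}\lesssim\max(1,EN^{-5/12})\le\max(1,E^{2/3}/L).$$
The second assertion follows from \eqref{explicit} and Lemma \ref{lem3}(a).

For the first, consider the zeros with $\sigma\le\Re\rho<\sigma+1/\log N$; those with $\Re\rho<1/2$ are treated as exceptional zeros with $\sigma=1/2$. Write
$$u=2\sigma-1,\qquad E=L^\ell.$$
Then $\ell\le2$, and $0\le u\le3/4$ by \eqref{qrh}. Treat separately the exceptional zeros and each value of $P$ in \eqref{detect}. Each $L$-function has $O(\log N)$ of our zeros in a unit interval of ordinates. So it suffices to bound
$$U=\sum_{i\le R}|C(\chi_i,t_i+v)|,$$
uniformly in $|v|\le 2N^\eta$, for well spaced pairs that either number $R\lesssim E^{1-u}$ or all satisfy \eqref{detect}. Since $N^{2\sigma-2}=L^{4u-4}$, our goal is
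\begin{equation}\label{goal}
U^2\lesssim JL^{3-4u}.
\end{equation}
Multiplying the bounds $C\lesssim1$ and $C\lesssim JE^{-1/2}$ gives
\begin{equation}\label{first}
U^2\lesssim JR^2L^{-\ell/2}.
\end{equation}
If $R\lesssim E^{1-u}$, the right side is $\lesssim JL^{\ell(3-4u)/2}$, and \eqref{goal} holds.

Now assume \eqref{detect}. Let $L^x\le E<L^y$ be consecutive powers of $P$. As $P\le E^{1/2}$, we have $2\ell/3\le x\le\ell$ and $y\le3x/2$. Apply \eqref{LV} to the corresponding powers of the polynomial in \eqref{detect}, whose exponents are $O(1/\eta)$. We get
\begin{equation}\label{R}
R\lesssim L^{y(1-u)},\qquad R\lesssim L^{x(1-u)}+L^{\ell-x\max(u,3u-1)}.
\end{equation}
Cauchy's inequality and Lemma \ref{lem3}(c), with $K=L^x$ and $J\le L$, give
\begin{equation}\label{second}
U^2\lesssim JRL^{-xu+\max(1+x-\ell,\,1/2)}.
\end{equation}
If $2xu\ge\ell$ or $u\ge2/3$, the second bound in \eqref{R} gives $R\lesssim E^{1-u}$, and we are done. So assume $2xu<\ell$ and $u<2/3$. The last term in \eqref{R} then dominates $L^{x(1-u)}$.

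Case I: $x\le1$. In \eqref{first} the exponent of $L$ is at most
$$2y(1-u)-\ell/2\le3x(1-u)-xu=x(3-4u)\le3-4u.$$

Case II: $1<x<\ell-1/2$. In \eqref{second} the exponent is at most $\frac32x(1-u)-xu+\frac12$. This is at most $3-4u$ at $u=0$, because $x<3/2$, and at $u=2/3$, because $x>1$. By linearity the same holds in between.

Case III: $x>1$ and $x\ge\ell-1/2$. In \eqref{second} the exponent is at most $1+x(1-2u)$ for $u\le1/2$, and at most $1+x(2-4u)$ for $u\ge1/2$. Both are at most $3-4u$, since $1<x\le2$.

This proves \eqref{goal}, and with it the lemma.
\end{proof}

The last lemma is where the measure of $\Omega+\Omega$ enters.

\begin{lemma}\label{lem5}
For a dense class, either $Z^2J\lesssim L_0$, or some modulus of the class has a factorization as in Lemma \ref{lem3}(a) with
$$ZJ_1q_1^{-1/2}\lesssim N^{-\eps/2}\min(1,LE^{-2/3}).$$
\end{lemma}
\begin{proof}
We first extract a common factor. Let $\mathcal Q_h$ be the set of moduli of the class divisible by $h$, and choose $h_0$ to maximize $h_0^\eta|\mathcal Q_{h_0}|$. Then $|\mathcal Q_{h_0}|\gtrsim Z$, and $|\mathcal Q_{dh_0}|\le d^{-\eta}|\mathcal Q_{h_0}|$ for all $d$. So for each $q\in\mathcal Q_{h_0}$, the proportion of $q'\in\mathcal Q_{h_0}$ with $(q,q')>h_0N^\eta$ is at most $N^{-\eta^2+o(1)}$.

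The largest divisor of $q$ composed of primes dividing $h_0$ takes $N^{o(1)}$ values. We may therefore pass to a subset $\mathcal Q$ of relative size $N^{-o(1)}$ on which this divisor is a fixed $h$. Write $q=hq_1$ for $q\in\mathcal Q$, so that $(h,q_1)=1$. We may also assume that the number of residues modulo $q_1$ occurring in $\Xi(q,T)$ is $\asymp J_1$ throughout $\mathcal Q$. Call $(q,q')$ \emph{good} if $d=(q_1,q_1')\le N^\eta$. Then $|\mathcal Q|\gtrsim Z$, and each $q\in\mathcal Q$ forms a good pair with at least half of $\mathcal Q$. Put
$$G=hT,\qquad Q_1=Q/h,\qquad s=J_1/J.$$
Then $E=GQ_1$. Also $s\gg1/G$, since each residue modulo $q_1$ accounts for $O(G)$ points.

For a good pair, $\Xi(q,T)+\Xi(q',T)$ contains a separated set of size $\gtrsim JJ_1$. To see this, choose $\gg J_1/d$ points of $\Xi(q',T)$ whose numerators $a'$ are distinct modulo $q_1'/d$. The resulting translates of $\Xi(q,T)$ have different rational parts $a/q+a'/q'$. These are at least $Q^{-2}$ apart, which is much larger than $T/N$.

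All these sumsets together meet $O(L_0)$ intervals $[i/N,(i+1)/N)$, by the hypothesis on $\Omega$. We bound the number of good pairs whose sumset meets a given interval. Multiplying by $h$, we see that $a/q_1+a'/q_1'$ lies in a given interval of length $O(G/N)$ modulo $1$. This allows $O(1+GQ_1^4/N)$ fractions. The reduced denominator $D$ of the fraction satisfies $q_1q_1'\mid Dd^2$, so it determines the pair in $\lesssim1$ ways.

If $q$ is fixed, we multiply by $q$ instead. Then $q_1a'/q_1'$ lies in a given interval of length $O(E/N)$ and has denominator $q_1'/d$. This leaves $\lesssim1+GQ_1^3/N$ choices of $q'$. Using one good pair, then all good pairs with $q$ fixed, and then all good pairs, we obtain
\begin{align}
J^2s&\lesssim L_0,\label{s1}\\
ZJ^2s&\lesssim L_0(1+GQ_1^3/N),\label{s2}\\
Z^2J^2s&\lesssim L_0(1+GQ_1^4/N).\label{s3}
\end{align}

If $GQ_1^4\le N$, then \eqref{s3} gives $Z^2J\lesssim L_0$. Assume $GQ_1^4>N$. Then $E>L$, so $ZJ^2>EN^{-\eps}$ because the class is dense. With \eqref{basic} this gives $J\ge E/L$. Now \eqref{s1} and \eqref{s2} imply
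$$s\lesssim\frac{L_0L^2}{E^2},\qquad s\lesssim\frac LE\Big(1+\frac{GQ_1^3}N\Big).$$
If $GQ_1^3>N$, the product of these bounds is $s^2\lesssim N^{-\eps}G^{-2}$, contrary to $s\gg1/G$. Hence $s\lesssim L/E$, and therefore $Q_1\lesssim L$.

Put $V=ZJ_1Q_1^{-1/2}=ZJsQ_1^{-1/2}$. From \eqref{s3} and \eqref{basic} respectively,
$$V\lesssim N^{-\eps/2}\frac{Q_1}L,\qquad V\lesssim N^{-\eps}\frac{L^2}{EQ_1^{1/2}}.$$
The first bound gives $V\lesssim N^{-\eps/2}$. Multiplying it by the square of the second gives $V^3\lesssim N^{-3\eps/2}L^3E^{-2}$. This is the second alternative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
In the first alternative of Lemma \ref{lem5}, the first bound of Lemma \ref{lem4} gives $ZI\lesssim(Z^2J/L)^{1/2}\lesssim N^{-\eps/2}$. In the second alternative, use the second bound of Lemma \ref{lem4} and $ZJ/L\le N^{-\eps}$.
\end{proof}

\section{Proofs of the theorems and corollaries}
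We may assume throughout that $\eps$ is small and $N$ is large.

\begin{proof}[Proof of Theorem \ref{thm3}]
The discarded pairs $(q,T)$ contribute $O(N^{-1/2})$. By Propositions \ref{prop1} and \ref{prop2}, the minor arcs and the $O(\log^4N)$ classes contribute $\lesssim N^{-\eps/2}$. Now take $\eta$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $A\neq\emptyset$ and $Y=\max_{b\in B}|b|$. Then $N^{3/4+\eps}\ll Y<N$ and $q_0\ll Y/|B|$. Choose $B_0\subseteq B\cup\{0\}$ containing $0$, with greatest common divisor $q_0$ and $|B_0|\ll\log N$. Let $\nu$ be the convolution of the uniform probability measures on $B$ and $B_0$, and put
$$f=|A|^{-1}1_A*\nu^{*m},\qquad m=\lfloor N^{\eps/2}\rfloor.$$
By hypothesis $f$ differs from $|A|^{-1}1_A$ by $O(N^{-\eps/2})$ in $\ell^1$. Translation by $jY$ shows that $|A\cap[1,jY]|\le jN^{-\eps}|A|$. Set
$$\Lambda_0(n)=\frac{q_0}{\varphi(q_0)}1_{(n,q_0)=1}=\sum_{q\mid q_0}\frac{\mu(q)}{\varphi(q)}c_q(n).$$
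Both $\Lambda$ and $\Lambda_0$ are $O(\log N)$ in our range. By a smooth dyadic partition of unity, it is enough to save a power of $N$ in
\begin{equation}\label{scale}
\sum_n\big(\Lambda(n)-\Lambda_0(n)\big)w(n/X)f(n),\qquad YN^{\eps/2}\ll X\ll N.
\end{equation}

Let $y,y'$ be independent with law $\nu$, and define
$$|\alpha|_\nu=\big(1-|\widehat\nu(\alpha)|^2\big)^{1/2}=\big(2\,\mathbb E\sin^2\pi\alpha(y-y')\big)^{1/2}.$$
This function is subadditive, has period $1/q_0$, and is $O(Y|\alpha|)$. Outside
$$\Omega=\{\alpha:|\alpha|_\nu\le N^{-\eps/5}\}$$
the transform $\widehat f$ is smaller than any power of $N^{-1}$. On $\Omega+\Omega+[-2/X,2/X]$ we have $|\widehat\nu|^2\ge1/2$, so by Parseval's identity this set has measure at most $2/|B|$. Theorem \ref{thm3}, with $X$ and $\eps/2$ in place of $N$ and $\eps$, therefore lets us replace $\Lambda$ by $\Lambda_X^\sharp$ in \eqref{scale}.

Since $q_0\le X^{1/4}$, what remains is
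$$\sum_{\substack{q\le X^{1/4}\\ q\nmid q_0}}\frac{\mu(q)}{\varphi(q)}\sum_{\substack{a\bmod q\\(a,q)=1}}\sum_nf(n)w(n/X)e(an/q).$$
The inner sum is $O(1)$. It is negligible unless $a/q$ is within $N^{\eps/4}/X$ of $\Omega$, in which case $|a/q|_\nu\le t=2N^{-\eps/5}$. Let
$$V_d(t)=\{\theta\in d^{-1}\Z/\Z:|\theta/q_0|_\nu\le t\}.$$
Writing $d=q/(q,q_0)$ and $\theta=q_0a/q\ne0$, we see that the non-negligible terms contribute at most
\begin{equation}\label{tail}
N^{o(1)}\sum_{d\le X^{1/4}}\frac{|V_d(t)|-1}d.
\end{equation}

We bound this by a device of Hal\'asz \cite{Hal}. Put $t_0=1/(2|B_0|)$. For a prime $p$, the set $B_0$ does not lie in one class modulo $pq_0$. So the mean of $|\widehat\nu(\theta/q_0)|^2$ over $\theta\in p^{-1}\Z/\Z$ is at most $1-|B_0|^{-2}$. Hence $V_d(t_0)$ contains no nontrivial subgroup.

For $j=\lfloor t_0/t\rfloor$, the $j$-fold sumset of $V_d(t)$ contains $0$ and lies in $V_d(t_0)$, so its stabilizer is trivial. Kneser's theorem gives $j(|V_d(t)|-1)\le|V_d(t_0)|$. By orthogonality and the divisor bound,
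$$\sum_{d\le X^{1/4}}\frac{|V_d(t_0)|}d\le2\sum_{d\le X^{1/4}}\mathbb P(dq_0\mid y-y')\ll N^{o(1)}+\frac{X^{1/4}}{|B|}.$$
Thus \eqref{tail} is at most $N^{-\eps/5+o(1)}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $U\ge X$ the semigroup has an element in $(U,2U]$. Translating by its multiples gives
\begin{equation}\label{growth}
S(V)\gg(V/U)S(U)\qquad(V\ge U\ge X).
\end{equation}
Put $Y=N^{1-\eps/4}\ge X$, $A=S\cap[1,N]$ and $B=S\cap[1,Y]$. Then $B$ has greatest common divisor $1$, and $|B|\ge N^{3/4+\eps/2}$ by \eqref{growth}. For $b\in B$ we have $|(A+b)\setminus A|\le S(N)-S(N-Y)$. We claim that
\begin{equation}\label{layer}
S(N)-S(N-Y)\ll\frac YNS(N)\log^2N.
\end{equation}

As in \cite{NR}, give each $n\in S$ its lexicographically least representation $n=\sum a_ix_i$. Decreasing some of the $x_i$ produces the least representation of another element. In particular, for $n\le N$ at most $\log_2(N+1)$ of the $x_i$ are nonzero.

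For each $n\in S\cap(N-Y,N]$, choose $i$ with $a_ix_i\gg N/\log N$, and give weight $a_i$ to each of the elements $n-ja_i$ with $0\le j<x_i$. Each $n$ hands out weight $\gg N/\log N$. An element of $A$ receives weight only from the $O(\log N)$ indices $i$ in its own representation, and from at most $2Y/a_i$ values of $j$ for each of them. So it receives $O(Y\log N)$ in all. This proves \eqref{layer}.

Theorem \ref{thm2}, with $\eps/5$ in place of $\eps$, now gives the first assertion. Higher prime powers contribute $O(\sqrt N)$, and $S(N/\log^2N)\ll S(N)/\log^2N$ by \eqref{growth}. The formula for $\pi_S(N)$ follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
For $X\ge2g_S$ we have $S(X)\gg X$. For $a_k\le X\le2g_S$, divide the coefficient of $a_i$ in a representation, with remainder, by $\lfloor X/(ka_i)\rfloor+1$. This covers $S\cap[0,2g_S]$, which has at least $g_S$ elements, by $O_k((g_S/X)^k)$ translates of $S\cap[0,X]$. Hence
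$$S(X)\gg_kX\min(1,X/g_S)^{k-1}\qquad(X\ge a_k).$$
In the stated range, $X=N^{1-\eps/4}$ therefore satisfies $X\ge a_k$ and $S(X)\ge X^{3/4+\eps'}$, where $\eps'>0$ depends only on $k$ and $\eps$. So Theorem \ref{thm1} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Put $\kappa=\eps/(2k)$ and $B=\{\sum b_ix_i:0\le x_i\le H_iN^{-\kappa}\}$. This set has greatest common divisor $q_0$ and at least $N^{3/4+\eps/2}$ elements. Translation by one of them moves $O_k(N^{-\kappa}|A|)$ elements out of $A$. Apply Theorem \ref{thm2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Consider the unimodular lattice and the box
$$\Gamma=\{(n,n\alpha_1-m_1,\dots,n\alpha_d-m_d):n,m_i\in\Z\},\qquad\mathcal B=[-N,N]\times[-N^{-\theta},N^{-\theta}]^d,$$
and put $V=N^{1-d\theta}$. Schmidt's theorem \cite{Sch} states that $\max_i\|n\alpha_i\|\ge n^{-1/d-o(1)}$. So the first minimum of $\Gamma$ with respect to $\mathcal B$ is at least $V^{-1/(d+1)}N^{-o(1)}$. By Minkowski's second theorem all the minima are $V^{-1/(d+1)}N^{o(1)}$, and $\Gamma$ has a basis in $N^{-1/(2d+2)}\mathcal B$.

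Fix a small $\kappa>0$. In any box whose sides are at least $N^{-\kappa}$ times those of $\mathcal B$, the number of points of $\Gamma$ is then asymptotic to the volume. In particular the set $A$ of $n\in[1,N]$ satisfying the $d$ inequalities has $(2^d+o(1))V$ elements. Let $B$ consist of the first coordinates of $\Gamma\cap N^{-\kappa}\mathcal B$. It has greatest common divisor $1$, because that box contains a basis. Moreover $|B|\gg VN^{-(d+1)\kappa}$, and $|(A+b)\setminus A|\ll N^{-\kappa}|A|$ for $b\in B$.

Since $d\theta<1/4$, Theorem \ref{thm2} gives $\sum_{n\in A}\Lambda(n)\sim2^dV$. Only $O(V/\log^2N)$ elements of $A$ lie below $N/\log^2N$, so the count of primes follows as before.
\end{proof}

\end{document}
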